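\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}

\title[Rectangular Hardy operators]{Schatten classes for rectangular Hardy operators with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47B10, 47G10, 26D15}
\keywords{Rectangular Hardy operator; two-weight inequalities; Schatten classes; approximation numbers; factorable matrices.}

\begin{document}
\begin{abstract}
We determine when the two-weight rectangular Hardy operator on $\R^2$ or $\R^3$ belongs to the Schatten class $\Sc^q$, $1<q<\infty$, with no assumption on the weights. For $q>2$ the criterion is the integrability of a local Muckenhoupt function, and for $q<2$ it is a covering condition. We also characterize the corresponding power decay of the approximation numbers. In dimension four and higher the same conditions still give the critical exponent, but they characterize $\Sc^q$ for no $q\neq2$.
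\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $\sigma$ and $\omega$ be sigma-finite Borel measures on $\R^n$, and write $y\le x$ if $y_i\le x_i$ for every $i$. The rectangular Hardy operator from $L^2(\sigma)$ to $L^2(\omega)$ is
\[
Hf(x)=\int_{\{y\le x\}}f(y)\,d\sigma(y).
\]
For absolutely continuous measures on $(0,\infty)^n$, it has the same approximation numbers as a weighted integration operator
\[
f\mapsto u(x)\int_0^{x_1}\!\!\cdots\!\int_0^{x_n}v(y)f(y)\,dy.
\]
For measures on $\mathbb{N}^n$ it corresponds to a multi-index factorable matrix $(u_kv_j)_{j\le k}$. Rhaly matrices are the case $n=1$, $v_j=1$. The operator $HH^*$ is the covariance operator, in $L^2(\omega)$, of the Brownian sheet with control measure $\sigma$.

On the line, the Schatten class problem is well understood. For $1<q<\infty$, membership in $\Sc^q$ amounts to the $q$-summability of a dyadic sequence; see Nowak \cite{No}, Newman and Solomyak \cite{NS}, Edmunds, Evans and Harris \cite{EEH1,EEH2}, and also \cite{AJPR}. Hardy operators on trees were studied in \cite{EHL}. Bellavita, Dellepiane and Stylogiannis \cite{BDS} solved the problem for Rhaly matrices by means of a discrete version of the $(\epsilon,L)$-sequences of \cite{EEH1,EEH2}, and they treated factorable matrices in \cite{BDS2}.

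In several variables, the literature concerns boundedness and compactness. Sawyer \cite{Sa} characterized boundedness for $n=2$ by a Muckenhoupt condition and two testing conditions, and he showed that none of the three can be dropped. Stepanov and Ushakova \cite{SU,SU2} studied the planar operator between different Lebesgue spaces, and its compactness. Other results assume that one weight is a product of functions of one variable, or has a similar structure; see \cite{We,PU}, \cite[\S4]{SU} and, for products of trees, \cite{PP}. If both weights are products, then $H$ is a tensor product and its approximation numbers come from the one-dimensional theory. For general weights we know of no earlier criterion for $H\in\Sc^q$ with $q\ne2$, even in the plane.

We solve this problem for $n=2$, $n=3$ and all $1<q<\infty$, and we show that three is the largest dimension in which the solution holds. The plan resembles that of \cite{BDS,EEH2}: cut the space whenever a local quantity reaches a threshold, regard the resulting pieces as operators of rank one, and count the cuts. Our local quantity is the mass of an octant, and our cuts are the corners of a moving staircase. Up to dimension three, the number of cuts is of the same order as on the line.

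\section{Main results}
\subsection{Blocks and notation}
All measures are completed. We put
\[
\pi=\omega\times\sigma,\qquad \Gamma=\{(x,y)\in\R^n\times\R^n: y\le x\}.
\]
We identify an integral operator from $L^2(\sigma)$ to $L^2(\omega)$ with its kernel, so that $H=\chi_\Gamma$.

A \emph{block} is a product $B=X\times Y$ of measurable sets. Its \emph{size} is
\[
|B|=\pi(B)^{1/2}=\omega(X)^{1/2}\sigma(Y)^{1/2},
\]
where $0\cdot\infty=0$. This is the norm of the rank-one operator $\chi_B$. Families of blocks are always countable, and such a family \emph{covers} a set if its union contains that set up to $\pi$-measure zero.

For $t\in\R^n$, let $B_t=\{x\ge t\}\times\{y\le t\}\subseteq\Gamma$. The Muckenhoupt constant of the two measures is $\sup_t|B_t|$. We use its local version
\[
A(x,y)=\sup_{y\le t\le x}|B_t|,\qquad (x,y)\in\Gamma,
\]
and the distribution function $M(\lambda)=\pi\{A>\lambda\}$. Level sets of $A$ are understood as subsets of $\Gamma$. The set $\{A>\lambda\}$ is a projection of a Borel set, so it is measurable.

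The approximation numbers of an operator $T$ are $a_1(T)\ge a_2(T)\ge\dots$. We write $T\in\Sc^q$ if they form a sequence in $\ell^q$, and $T\in\Sc^{q,\infty}$ if they are $O(k^{-1/q})$. The letter $C$ denotes constants that depend at most on the dimension and on the exponents involved.

We need two standard facts. First, if the blocks $B_i$ are pairwise disjoint, then
\begin{equation}\label{E:disjoint}
\Bigl\|\sum_i\chi_{B_i}\Bigr\|_{\Sc^q}\le\Bigl(\sum_i|B_i|^q\Bigr)^{1/q},\qquad 1\le q\le2.
\end{equation}
This follows by interpolation, because $(c_i)\mapsto\sum_ic_i\chi_{B_i}/|B_i|$ is a contraction from $\ell^1$ to $\Sc^1$ and from $\ell^2$ to $\Sc^2$.

Second, Matsaev's theorem \cite[Chapter III]{GK} states that the triangular projection along a chain of orthogonal projections is bounded on $\Sc^q$, $1<q<\infty$, with a bound that depends only on $q$. Applied in $L^2(\sigma)\oplus L^2(\omega)$, it bounds the multiplication of kernels by the indicator of $\{\lfloor my_i\rfloor\le\lfloor mx_i\rfloor\}$. Letting $m\to\infty$ and treating the coordinates in turn, we get
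\begin{equation}\label{E:Matsaev}
\|\chi_\Gamma W\|_{\Sc^q}\le C\|W\|_{\Sc^q},\qquad 1<q<2,
\end{equation}
where $\chi_\Gamma W$ is the pointwise product of the kernels. By real interpolation, \eqref{E:disjoint} and \eqref{E:Matsaev} also hold, up to constants, for the weak classes with $1<q<2$.

\subsection{Main theorems up to dimension three}
Clearly $\|H\|_{\Sc^2}^2=\pi(\Gamma)$. The criterion takes different forms on the two sides of this exponent.

\begin{theorem}\label{T:main1}
For $n\le3$ and $2<q<\infty$, these conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $H\in\Sc^q$.
\item $\displaystyle\int_\Gamma A(x,y)^{q-2}\,d\omega(x)\,d\sigma(y)<\infty$.
\item Every measurable kernel $K$ with $|K|\le\chi_\Gamma$ belongs to $\Sc^q$.
\end{enumerate}
The integral in (ii) is comparable to $\|H\|_{\Sc^q}^q$, with constants that depend only on $q$.
\end{theorem}

Thus Sawyer's testing conditions play no role for finite $q$, although the boundedness of $A$ does not imply that of $H$ when $n=2$.

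\begin{theorem}\label{T:main2}
For $n\le3$ and $1<q<2$, these conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $H\in\Sc^q$.
\item $\Gamma$ can be covered by blocks $X_i\times Y_i$ such that
\[
\sum_i\bigl(\omega(X_i)\sigma(Y_i)\bigr)^{q/2}<\infty.
\]
\item Some kernel $K$ with $|K|\ge\chi_\Gamma$ belongs to $\Sc^q$.
\end{enumerate}
The infimum of the sums in (ii) is comparable to $\|H\|_{\Sc^q}^q$, with constants that depend only on $q$.
\end{theorem}

The blocks in (ii) may overlap and need not lie in $\Gamma$. The theorem cannot include $q=1$: for Lebesgue measure on $[0,1]$ a single block covers $\Gamma$, but the Volterra operator is not of trace class.

\begin{theorem}\label{T:main3}
Let $n\le3$.
\begin{enumerate}
\item For $2<q<\infty$, $H\in\Sc^{q,\infty}$ if and only if $\sup_{\lambda>0}\lambda^{q-2}M(\lambda)<\infty$.
\item For $1<q<2$, $H\in\Sc^{q,\infty}$ if and only if $\Gamma$ can be covered by blocks $B_1,B_2,\dots$ with $|B_k|=O(k^{-1/q})$.
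\end{enumerate}
\end{theorem}

\subsection{Higher dimensions}
Let $(\mathrm C_q)$ denote condition (ii) of Theorem \ref{T:main1} if $q>2$, and condition (ii) of Theorem \ref{T:main2} if $q<2$.

\begin{theorem}\label{T:main4}
Let $n\ge4$.
\begin{enumerate}
\item If $1<q<p<2$ or $2<q<p<\infty$, then $(\mathrm C_q)$ implies $H\in\Sc^p$, and $H\in\Sc^q$ implies $(\mathrm C_p)$.
\item For every $q>2$ there are measures for which $(\mathrm C_q)$ holds and $H\notin\Sc^q$. For every $1<q<2$ there are measures for which $H\in\Sc^q$ and $(\mathrm C_q)$ fails.
\end{enumerate}
\end{theorem}

In Sections \ref{S:families}--\ref{S:Schatten} we take $n=3$. The lower dimensions follow by placing both measures on a coordinate subspace.

\section{$(\epsilon,L)$-families}\label{S:families}
An \emph{octant} is a product of three intervals, each unbounded from below. If an octant contains $x$, it contains every $y\le x$.

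\begin{definition}
Let $\mu$ be a finite Borel measure on $\R^3$, let $L(x)=\mu\{y\le x\}$ and let $\epsilon>0$. An $(\epsilon,L)$-family is a finite family of octants, each of measure at most $28\epsilon$, whose union contains $\{L\le\epsilon\}$. Its length is the number of its members.
\end{definition}

For finite point sets, such families are known in computational geometry as shallow cuttings \cite{Ma}. Apart from its constants, the next lemma is known \cite{Af}, and a construction by a sweep appears in \cite{AT}. We give a short proof by a stopping rule, in which the third coordinate serves as time.

\begin{lemma}\label{L:stopping}
Let $p^1,\dots,p^N\in\{1,\dots,N\}^2$ have distinct first coordinates and distinct second coordinates. For $c\in\{0,\dots,N\}^2$ and $z\in\{0,\dots,N\}$, put
\[
\ell(c,z)=\#\{j\le z:p^j\le c\}.
\]
For every integer $k\ge1$ there is a set of at most $1+6N/k$ points of $\{0,\dots,N\}^3$, each with $\ell\le9k$, such that every point with $\ell\le k$ lies below one of them.
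\end{lemma}

\begin{proof}
We say that $p^z$ \emph{arrives} at the start of stage $z$, and that $\xi\in\{0,\dots,N\}^2$ is \emph{light} at that stage if $\ell(\xi,z)\le k$. We maintain a list of \emph{active corners} with the covering property that every light point lies below one of them. At the end of stage $z$, every active corner $c$ will satisfy $\ell(c,z)<9k$. At stage $0$ the only corner is $(N,N)$.

When $p^z$ arrives, the set of light points can only shrink, and every active corner has $\ell(c,z)\le9k$. We then repeat two steps.
\begin{enumerate}[label=(\alph*)]
\item Discard corners until the list is minimal for the covering property.
\item If no active corner has $\ell(c,z)=9k$, end the stage. Otherwise \emph{split} one such $c$. That is, replace it by $(t_1,c_2)$ and $(c_1,t_2)$, where $t\le c$ is chosen so that $\ell(\cdot,z)=6k$ at both new corners.
\end{enumerate}
In (b) we have $\ell(t,z)\ge6k+6k-9k>k$. Hence no light point lies above $t$, and the covering property survives. Each split reduces the number of corners with $\ell=9k$, so the stage ends.

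We regard corners created at different steps as different. For each corner $c$, let $z(c)$ be the stage in which it leaves the list, or $N$ if it never does. The points $(c,z(c))$ have $\ell\le9k$, and every $(\xi,z)$ with $\ell(\xi,z)\le k$ lies below one of them. It remains to show that there are at most $3N/k$ splits.

Just before a split the list is minimal. It can therefore be ordered as $c^1,\dots,c^m$, with strictly increasing first coordinates and strictly decreasing second coordinates. For $1<i<m$, some light point $\xi$ lies below $c^i$ and below no other corner. Then $\xi_1>c^{i-1}_1$ and $\xi_2>c^{i+1}_2$. So every point below both $c^{i-1}$ and $c^{i+1}$ lies below $\xi$, and at most $k$ of the points that have arrived are of this kind.

Suppose that $c^i$ is being split. The corners above a given point have consecutive indices. Hence, of the $9k$ points below $c^i$, at most $2k$ lie below a corner other than $c^{i-1},c^i,c^{i+1}$. At least $3k$ of the $9k$ points arrived after $c^i$ was created. We may therefore \emph{charge} the split to $k$ points that lie below $c^i$, arrived after its creation, and lie below at most three active corners.

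Fix a point $p^j$ and consider the first time it is charged. Every corner that ever charges it was created before $p^j$ arrived and has not yet left the list. So all these corners are active at that time, and there are at most three of them. The total number of charges is thus at most $3N$, which gives at most $3N/k$ splits.
\end{proof}

\begin{theorem}\label{T:length}
Let $S=\mu(\R^3)$. For every $\epsilon>0$ there is an $(\epsilon,L)$-family $\{O_i\}$ of length at most $1+3S/\epsilon$. In particular, $\sum_i\mu(O_i)\le85S$.
\end{theorem}

\begin{proof}
We may assume $S>0$. By the multivariate Glivenko--Cantelli theorem, there are $N\ge S/\epsilon$ and points $y^1,\dots,y^N$ such that $\mu_N=\frac SN\sum_j\delta_{y^j}$ differs from $\mu$ by at most $\epsilon$ on every set $\{y\le x\}$. Taking increasing unions, we see that the same holds on every octant.

For $i=1,2,3$, let $\rho_i(j)$ be the rank of $y_i^j$ among $y_i^1,\dots,y_i^N$, with ties broken arbitrarily. Relabel the points so that $\rho_3(j)=j$. Define $\theta(x)\in\{0,\dots,N\}^3$ by $\theta_i(x)=\#\{j:y^j_i\le x_i\}$. Then
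\[
y^j\le x\iff\rho(j)\le\theta(x).
\]
Apply Lemma \ref{L:stopping} to $p^j=(\rho_1(j),\rho_2(j))$ and $k=\lceil2\epsilon N/S\rceil\le3\epsilon N/S$. It gives at most $1+3S/\epsilon$ points $e$, and to each we associate the octant $O=\{x:\theta(x)\le e\}$.

If $L(x)\le\epsilon$, then $\ell(\theta(x))\le k$, so $x$ belongs to one of these octants. If $y^j\in O$, then $\rho(j)\le\theta(y^j)\le e$. Therefore $\mu(O)\le9kS/N+\epsilon\le28\epsilon$. For the last assertion, bound the measure of one octant by $S$ and that of each of the others by $28\epsilon$.
\end{proof}

\section{Finer analysis on blocks}
Our first aim is to trim a block so that a fixed proportion of what remains lies in $\Gamma$, while the total size grows by at most a constant factor.

\begin{lemma}\label{L:trim}
Let $B$ be a block of finite size. There are pairwise disjoint blocks $B_i\subseteq B$ that cover $\Gamma\cap B$ and satisfy
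\[
\sum_i|B_i|\le C|B|,\qquad\sum_i|B_i|^2\le C\pi(\Gamma\cap B).
\]
\end{lemma}

\begin{proof}
Write $B=X\times Y$. We may assume $\pi(\Gamma\cap B)>0$, so that $\omega(X)$ and $\sigma(Y)$ are positive and finite. Let $\mu=\sigma|_Y$ and $L(x)=\mu\{y\le x\}$. The average of $L$ over $X$ is $h=\pi(\Gamma\cap B)/\omega(X)$. Put
\[
X_0=X\cap\{L\le h\},\qquad X_k=X\cap\{2^{k-1}h<L\le2^kh\}\quad(k\ge1).
\]
Then $\omega(X_k)\le2^{1-k}\omega(X)$.

Let $\{O_{k,i}\}_i$ be the $(2^kh,L)$-family of Theorem \ref{T:length}. Partition $X_k$ into measurable sets $X_{k,i}\subseteq O_{k,i}$, and put $B_{k,i}=X_{k,i}\times(Y\cap O_{k,i})$. These blocks are disjoint and cover $\Gamma\cap B$. By the Cauchy--Schwarz inequality,
\[
\sum_{k,i}|B_{k,i}|\le\sum_k\bigl(85\,\omega(X_k)\sigma(Y)\bigr)^{1/2}\le C|B|.
\]
Moreover,
\[
\sum_{k,i}|B_{k,i}|^2\le28\sum_k2^kh\,\omega(X_k)\le84\,\pi(\Gamma\cap B).\qedhere
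\]
\end{proof}

We next consider level sets of kernels of rank one. For a function $\alpha$ with values in $[0,\infty)$, let $\hat\alpha$ be obtained by rounding each positive value up to an integer power of $2$. For nonnegative $\alpha\in L^2(\omega)$ and $\beta\in L^2(\sigma)$, define
\[
D(\alpha,\beta)=\{(x,y):\hat\alpha(x)\hat\beta(y)\ge1\}.
\]
This set contains $\{\alpha(x)\beta(y)\ge1\}$, it increases with $\alpha$ and $\beta$, and $D(0,0)$ is empty. The next lemma does not depend on the dimension.

\begin{lemma}\label{L:level}
If $0\le\alpha'\le\alpha$ and $0\le\beta'\le\beta$, then $D(\alpha,\beta)\setminus D(\alpha',\beta')$ is a disjoint union of blocks whose sizes add up to at most $24\|\alpha\|_2\|\beta\|_2$.
\end{lemma}

\begin{proof}
Let $X_j=\{\hat\alpha=2^j\}$ and $Y_l=\{\hat\beta=2^l\}$. The set $D(\alpha,\beta)$ is the disjoint union of the blocks $X_j\times Y_l$ with $d=j+l\ge0$. By the Cauchy--Schwarz inequality,
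\[
\sum_{j+l=d}|X_j\times Y_l|\le2^{-d}\|\hat\alpha\|_2\|\hat\beta\|_2\le2^{2-d}\|\alpha\|_2\|\beta\|_2.
\]
For $x\in X_j$, the set of $y\in Y_l$ with $(x,y)\notin D(\alpha',\beta')$ depends only on $\widehat{\alpha'}(x)$. It is all of $Y_l$ unless $\widehat{\alpha'}(x)$ is one of the $d+1$ numbers $2^{-l},\dots,2^j$. Thus $(X_j\times Y_l)\setminus D(\alpha',\beta')$ is a disjoint union of at most $d+2$ blocks. Since $\sum_{d\ge0}(d+2)2^{2-d}=24$, the lemma follows.
\end{proof}

Applying Lemma \ref{L:trim} to each block of Lemma \ref{L:level} gives our main covering result.

\begin{theorem}\label{T:cover}
Let $\Delta=D(\alpha,\beta)\setminus D(\alpha',\beta')$ be as above. There are pairwise disjoint blocks $B_i\subseteq\Delta$ that cover $\Gamma\cap\Delta$ and satisfy
\[
\sum_i|B_i|\le C_0\|\alpha\|_2\|\beta\|_2,\qquad\sum_i|B_i|^2\le C_0\,\pi(\Gamma\cap\Delta),
\]
where $C_0$ is an absolute constant.
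\end{theorem}

The last lemma of this section says that the part of $\Gamma$ where $A$ is small is sparse. It is a localized, weighted analogue of the linear bounds for geometric incidence graphs without large complete bipartite subgraphs; see \cite{CH}.

\begin{lemma}\label{L:sparse}
Let $\sigma$ and $\omega$ be finite. For every block $B$ and every $\lambda>0$,
\[
\pi\bigl(B\cap\{A\le\lambda\}\bigr)\le9\lambda|B|.
\]
In particular, $A>0$ almost everywhere on $\Gamma$.
\end{lemma}

\begin{proof}
Let $B=X\times Y$ with $|B|>0$. Choose $a,b>0$ so that $a\,\omega(X)=b\,\sigma(Y)=\lambda|B|$. Then $ab=\lambda^2$.

For $(x,y)\in\Gamma$ and $i=1,2,3$, let $t^i(x,y)$ be the point $y$ with its $i$th coordinate replaced by $x_i$. Put
\[
U_i(x,y)=\sigma\{y'\le t^i(x,y)\},\qquad V_i(x,y)=\omega\{x'\ge t^i(x,y)\}.
\]
Since $y\le t^i\le x$, we have $U_iV_i\le A^2$. So wherever $A\le\lambda$, either $V_i\le b$ for some $i$, or $U_i\le a$ for all $i$.

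Fix $y$ and $i$. Then $V_i(x,y)=G(x_i)$, where $G(s)=\omega\{x'\ge y:x_i'\ge s\}$. The function $G$ is nonincreasing, and continuity of $\omega$ from below gives $\omega\{x\ge y:G(x_i)\le b\}\le b$. The first alternative therefore occurs on a subset of $B$ of measure at most $3b\,\sigma(Y)$.

Now fix $x$, and let $S_x$ be the set of $y\le x$ that satisfy the second alternative. Of any two points of $\R^3$, one is less than or equal to the other in at least two coordinates. Hence, for $y,y'\in S_x$, there is an $i$ such that $y'\le t^i(x,y)$ or $y\le t^i(x,y')$. It follows that
\[
\sigma(S_x)^2\le2\int_{S_x}\sum_{i=1}^3U_i(x,y)\,d\sigma(y)\le6a\,\sigma(S_x).
\]
The second alternative therefore occurs on a subset of $B$ of measure at most $6a\,\omega(X)$. Adding the two bounds gives $9\lambda|B|$.
\end{proof}

\section{Schatten class of $H$}\label{S:Schatten}
\subsection{The range $q>2$}
We compare $M$ with the approximation numbers in both directions.

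It suffices to prove the next two theorems for finite measures. To see this, restrict $\sigma$ and $\omega$ to an increasing sequence of sets of finite measure that exhausts $\R^3$. The corresponding functions $A$ and $M$ increase to the original ones. If the compressions of $H$ are uniformly bounded, then $H$ is bounded, and so is every kernel it dominates. Finally, by the max--min principle, the approximation numbers of the compressions of a bounded operator increase to those of the operator.

\begin{theorem}\label{T:lower}
If $H$ is compact, then for every $\lambda>0$,
\[
M(\lambda)\le4C_0\sum_{k:\ a_k(H)>\lambda/(2C_0)}a_k(H)^2.
\]
\end{theorem}

\begin{proof}
Let $F=\{A>\lambda\}$, and define nonnegative functions by
\[
\lambda\,\alpha(x)^2=\sigma\{y:(x,y)\in F\},\qquad\lambda\,\beta(y)^2=\omega\{x:(x,y)\in F\}.
\]
Then $\|\alpha\|_2\|\beta\|_2=M(\lambda)/\lambda$. Every $(x,y)\in F$ lies in a block $B_t$ with $|B_t|>\lambda$, and this block is contained in $F$. Hence $\alpha(x)\beta(y)\ge|B_t|/\lambda>1$. So $F\subseteq D(\alpha,\beta)$, and
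\[
M':=\pi\bigl(\Gamma\cap D(\alpha,\beta)\bigr)\ge M(\lambda).
\]
Apply Theorem \ref{T:cover} with $\alpha'=\beta'=0$, and put $Z=\sum_i\chi_{B_i}$. Then
\[
\int_\Gamma Z\,d\pi=M',\qquad\|Z\|_{\Sc^1}\le C_0M'/\lambda,\qquad\|Z\|_{\Sc^2}^2\le C_0M'.
\]
Write $H=H_0+H_1$, where $H_1$ consists of the terms of the Schmidt series with $a_k(H)>\lambda/(2C_0)$. We obtain
\[
M'\le\|H_0\|\,\|Z\|_{\Sc^1}+\|H_1\|_{\Sc^2}\|Z\|_{\Sc^2}\le\frac{M'}2+(C_0M')^{1/2}\|H_1\|_{\Sc^2}.
\]
Thus $M'\le4C_0\|H_1\|_{\Sc^2}^2$.
\end{proof}

For $j\in\mathbb Z$, we write
\[
E_j=\{2^j<A\le2^{j+1}\},\qquad N_j=4^{-j}M(2^j).
\]

\begin{theorem}\label{T:upper}
If $|K|\le\chi_\Gamma$, then for every $k\ge1$,
\[
a_k(K)\le C\sum_{j\in\mathbb Z}2^j\log\Bigl(1+\sqrt{N_j/k}\Bigr).
\]
In particular, $K$ is bounded whenever this series converges.
\end{theorem}

\begin{proof}
Since the measures are finite, $K$ has a Schmidt series
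\[
K(x,y)=\sum_ia_i(K)\phi_i(x)\overline{\psi_i(y)}.
\]
We may assume $a_k(K)>0$. Put $Z(x,y)=\sum_{i\le k}\phi_i(x)\overline{\psi_i(y)}$. The sets $E_j$ partition $\Gamma$ up to a null set, so
\begin{equation}\label{E:KyFan}
k\,a_k(K)\le\int K\overline Z\,d\pi\le\sum_j\int_{E_j}|Z|\,d\pi.
\end{equation}

Let $\alpha=(\sum_{i\le k}|\phi_i|^2)^{1/2}$ and $\beta=(\sum_{i\le k}|\psi_i|^2)^{1/2}$. For $s>0$, the set $\{|Z|>s\}$ is contained in $D(\alpha/s,\beta)$. By Lemma \ref{L:level}, the latter is a union of blocks of total size at most $24k/s$. Fix $j$, put $\lambda=2^j$, and apply Lemma \ref{L:sparse} at level $2\lambda$ to each of these blocks. Using also $\pi(E_j)\le\lambda^2N_j$ and $\int|Z|^2d\pi=k$, we get
\[
\pi\bigl(E_j\cap\{|Z|>s\}\bigr)\le\min\Bigl(\lambda^2N_j,\ \frac{C\lambda k}{s},\ \frac k{s^2}\Bigr).
\]

We integrate this over $s>0$. If $N_j\le k$, the first and third bounds give $2\lambda\sqrt{kN_j}$. If $N_j>k$, we split the integral at $k/(\lambda N_j)$ and at $1/\lambda$, and obtain $k\lambda(2+C\log(N_j/k))$. In both cases,
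\[
\int_{E_j}|Z|\,d\pi\le Ck\,2^j\log\Bigl(1+\sqrt{N_j/k}\Bigr).
\]
Inserting this in \eqref{E:KyFan} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main1}]
Obviously (iii) implies (i). If (i) holds, then Theorem \ref{T:lower} gives
\[
\int_\Gamma A^{q-2}d\pi=(q-2)\int_0^\infty\lambda^{q-3}M(\lambda)\,d\lambda\le C\sum_ka_k(H)^q.
\]

Assume (ii), and let $|K|\le\chi_\Gamma$. Put $g_j=2^jN_j^{1/q}$, so that
\[
\sum_jg_j^q=\sum_j2^{j(q-2)}M(2^j)\le C\int_\Gamma A^{q-2}d\pi.
\]
Omitting the indices with $N_j=0$, we can write Theorem \ref{T:upper} as
\begin{equation}\label{E:Schur}
k^{1/q}a_k(K)\le C\sum_jg_j\,h(N_j/k),\qquad h(s)=s^{-1/q}\log(1+\sqrt s).
\end{equation}
Since $2<q<\infty$, we have $h(s)\le C\min(s,1/s)^\delta$ for some $\delta>0$. Moreover, $N_{j+1}\le N_j/4$. Therefore
\begin{equation}\label{E:sums}
\sup_k\sum_jh(N_j/k)\le C,\qquad\sup_j\sum_k\frac{h(N_j/k)}k\le C.
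\end{equation}
H\"older's inequality now yields
\[
\sum_ka_k(K)^q\le C\sum_k\frac1k\sum_jg_j^q\,h(N_j/k)\le C\sum_jg_j^q.\qedhere
\]
\end{proof}

\subsection{The range $q<2$}
Conditions (ii) and (iii) of Theorem \ref{T:main2} can be treated together.

\begin{definition}
A nonnegative nonincreasing sequence $(c_k)_{k\ge1}\in\ell^2$ is admissible if there are $\phi_k\in L^2(\omega)$ and $\psi_k\in L^2(\sigma)$, of norm at most one, such that for every $m\ge1$,
\[
\pi\Bigl\{(x,y)\in\Gamma:\sum_{k<m}c_k|\phi_k(x)\psi_k(y)|<\frac12\Bigr\}\le4\sum_{k\ge m}c_k^2.
\]
\end{definition}

If $K\in\Sc^2$ and $|K|\ge\chi_\Gamma$, then $c_k=a_k(K)$ is admissible. This follows from Chebyshev's inequality applied to the tail of the Schmidt series. If $\Gamma$ is covered by blocks $B_k$ with square-summable sizes, we may discard the null blocks and order the others by decreasing size. Then $c_k=|B_k|$ is admissible, with $\phi_k$ and $\psi_k$ the normalized indicators of the two sides of $B_k$.

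Given an admissible sequence, define for $m\ge0$
\[
\alpha_m=\Bigl(2\sum_{k<2^m}c_k|\phi_k|^2\Bigr)^{1/2},\qquad\beta_m=\Bigl(2\sum_{k<2^m}c_k|\psi_k|^2\Bigr)^{1/2},
\]
and let $D_m=D(\alpha_m,\beta_m)$. These sets increase and $D_0$ is empty. Since $\alpha_m(x)\beta_m(y)\ge2\sum_{k<2^m}c_k|\phi_k(x)\psi_k(y)|$, we have
\begin{equation}\label{E:Dm}
\|\alpha_m\|_2\|\beta_m\|_2\le2\sum_{k<2^m}c_k,\qquad\pi(\Gamma\setminus D_m)\le4\sum_{k\ge2^m}c_k^2.
\end{equation}

\begin{theorem}\label{T:admissible}
Let $1<q<2$ and let $(c_k)$ be admissible. Then $\Gamma$ has a cover by pairwise disjoint blocks whose sizes $b_1\ge b_2\ge\dots$ satisfy
\[
\sum_kb_k^q\le C\sum_kc_k^q,\qquad\sup_kk^{1/q}b_k\le C\sup_kk^{1/q}c_k.
\]
\end{theorem}

\begin{proof}
Let $\mathcal B_i$ be the family that Theorem \ref{T:cover} provides for $D_{i+1}\setminus D_i$, $i\ge0$. The blocks of all these families are pairwise disjoint, and by \eqref{E:Dm} they cover $\Gamma$. For every $m\ge0$, \eqref{E:Dm} also gives
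\begin{align*}
\sum_{i<m}\sum_{B\in\mathcal B_i}|B|&\le C\sum_{i=1}^m\sum_{k<2^i}c_k\le C\sum_{l<m}(m-l)2^lc_{2^l},\\
\sum_{i\ge m}\sum_{B\in\mathcal B_i}|B|^2&\le C\pi(\Gamma\setminus D_m)\le C\sum_{l\ge m}2^lc_{2^l}^2.
\end{align*}
Among the $2^{m+1}-1$ largest blocks, at least $2^m$ occur in the same one of these two sums. Hence
\[
b_{2^{m+1}-1}\le C\sum_{l<m}(m-l)2^{l-m}c_{2^l}+C\sum_{l\ge m}2^{(l-m)/2}c_{2^l}.
\]
With $\gamma_l=2^{l/q}c_{2^l}$, this becomes
\begin{align*}
2^{m/q}b_{2^{m+1}-1}\le{}&C\sum_{l<m}(m-l)2^{-(m-l)(1-1/q)}\gamma_l\\
&+C\sum_{l\ge m}2^{-(l-m)(1/q-1/2)}\gamma_l.
\end{align*}
Because $1<q<2$, the right-hand side is the convolution of $(\gamma_l)$ with a summable sequence. Such a convolution is bounded on $\ell^q$ and on $\ell^\infty$. Both assertions now follow from the monotonicity of $(b_k)$ and $(c_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}]
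Condition (i) implies (iii), with $K=H$. Each of (ii) and (iii) provides an admissible sequence $c\in\ell^q$. Theorem \ref{T:admissible} then gives a cover by disjoint blocks $B_k$ with $\sum_k|B_k|^q\le C\|c\|_{\ell^q}^q$. In particular, (iii) implies (ii).

The kernel $W=\sum_k\chi_{B_k}$ equals $1$ almost everywhere on $\Gamma$, so $H=\chi_\Gamma W$. By \eqref{E:disjoint} and \eqref{E:Matsaev}, $\|H\|_{\Sc^q}\le C\|c\|_{\ell^q}$. Thus (ii) implies (i). The two estimates also give the stated comparability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main3}]
Let $q>2$. If $a_k(H)=O(k^{-1/q})$, the sum in Theorem \ref{T:lower} is $O(\lambda^{2-q})$. Conversely, if $\lambda^{q-2}M(\lambda)$ is bounded, then so is $(g_j)$, and \eqref{E:Schur} and \eqref{E:sums} give $H\in\Sc^{q,\infty}$.

Let $1<q<2$. Either condition in the statement provides an admissible sequence with $c_k=O(k^{-1/q})$. By Theorem \ref{T:admissible}, $\Gamma$ then has a cover by disjoint blocks with $|B_k|=O(k^{-1/q})$. The weak forms of \eqref{E:disjoint} and \eqref{E:Matsaev} give $H\in\Sc^{q,\infty}$.
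\end{proof}

\section{Proof of Theorem \ref{T:main4}}
In this section $n\ge4$. Theorem \ref{T:length} is replaced by a weaker estimate, obtained by repeated halving. This argument is standard in range searching and in incidence problems for boxes; compare \cite{BCSTT}.

\begin{lemma}\label{L:halving}
Let $1<r<2$ and let $B$ be a block of finite size. Up to a null set, $\Gamma\cap B$ is a disjoint union of blocks $B_i\subseteq\Gamma\cap B$ with $\sum_i|B_i|^r\le C|B|^r$. Consequently,
\begin{equation}\label{E:weaksparse}
\pi\bigl(B\cap\{A\le\lambda\}\bigr)\le C\lambda^{2-r}|B|^r,\qquad\lambda>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=X\times Y$ with $|B|>0$. Let $s$ be a median of the first coordinate for the measure $\omega|_X/\omega(X)+\sigma|_Y/\sigma(Y)$. Each pair in $B$ with $y_1\le x_1$ lies in exactly one of the blocks
\[
B\cap\{y_1\le s\le x_1\},\qquad B\cap\{x_1,y_1<s\},\qquad B\cap\{x_1,y_1>s\}.
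\]
By the arithmetic--geometric mean inequality, the last two have size at most $|B|/2$. We keep the first block and repeat the construction in the other two, discarding null blocks.

In generation $g$ we keep at most $2^g$ blocks, each of size at most $2^{-g}|B|$, and what is left has measure at most $2^{-g}|B|^2$. So $B\cap\{y_1\le x_1\}$ is partitioned, up to a null set, into blocks with $\sum_i|B_i|^r\le(1-2^{1-r})^{-1}|B|^r$. Treating the other coordinates in turn inside these blocks proves the first assertion.

A nonempty block $X'\times Y'\subseteq\Gamma$ is contained in $B_t$, where $t$ is the coordinatewise supremum of $Y'$. Hence $A\ge|B_i|$ on $B_i$. Only the blocks with $|B_i|\le\lambda$ can meet $\{A\le\lambda\}$, and \eqref{E:weaksparse} follows.
\end{proof}

Our counterexample has no large blocks inside $\Gamma$, and yet its rank is small. It reads one string of digits in two orders, as the van der Corput set does. The rank is computed by critical percolation on a tree.

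\begin{lemma}\label{L:example}
There are numbers $p_m\to0$ such that, for every $m\ge1$, one can find counting measures $\sigma,\omega$ of finite subsets of $\R^4$ and an integer $N\ge1$ with
\[
\pi(\Gamma)=2^mN,\qquad A\le2^{m/2},\qquad\operatorname{rank}H=p_mN.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of edges of the rooted binary tree of depth $m$. By a \emph{path} we mean the set of $m$ edges that joins the root to a leaf. Put $\mathcal Y=\{0,1\}^{\mathcal E}$ and $N=\#\mathcal Y$. Let $\mathcal X$ consist of all the subsets of $\mathcal Y$ obtained by choosing a path $\gamma$ and fixing the digits outside $\gamma$. Each member of $\mathcal X$ has $2^m$ points, and each point lies in $2^m$ members.

We first realize membership as the order of $\R^4$. Number the edges in the order of their first visit by a depth-first search. Call the numbering $\rho_1$ if left children are visited first, and $\rho_2$ if right children are. For $\eta\in\mathcal Y$, put
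\[
\xi_i(\eta)=\sum_{e\in\mathcal E}\eta_e2^{\rho_i(e)},\qquad i=1,2.
\]
If $e_\gamma$ is the last edge of $\gamma$, the edges outside $\gamma$ are exactly those with $\rho_1(e)>\rho_1(e_\gamma)$ or $\rho_2(e)>\rho_2(e_\gamma)$. Fixing the leading binary digits of a number confines it to an interval. So every member of $\mathcal X$ has the form
\[
\{\eta:u_1\le\xi_1(\eta)\le v_1,\ u_2\le\xi_2(\eta)\le v_2\}.
\]
Represent this set by $x=(v_1,-u_1,v_2,-u_2)$, and $\eta$ by $y=(\xi_1,-\xi_1,\xi_2,-\xi_2)$. Membership then means $y\le x$. Let $\omega$ and $\sigma$ count the points $x$ and $y$, respectively. Then $\pi(\Gamma)=2^mN$.

Consider several members of $\mathcal X$ with a common point. Their paths are distinct. If these paths have exactly $i$ edges in common, there are at most $2^{m-i}$ of them, and the members intersect in $2^i$ points. Thus $|B_t|^2\le2^m$ for every $t$.

Finally, $H^*H=2^m\sum_\gamma\mathbb E_\gamma$, where $\mathbb E_\gamma$ averages over the digits in $\gamma$. For $S\subseteq\mathcal E$, the Walsh function $\prod_{e\in S}(-1)^{\eta_e}$ is an eigenfunction with eigenvalue $2^m\#\{\gamma:\gamma\cap S=\emptyset\}$. So the rank of $H$ is $p_mN$, where $p_m$ is the probability that a uniformly random set $S$ misses some path. Conditioning on the two edges at the root gives
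\[
p_0=1,\qquad p_{m+1}=1-(1-p_m/2)^2=p_m-p_m^2/4.
\]
Hence $p_m\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main4}]
(1) In this part, the constants implied by $O(\cdot)$ may depend on the measures.

Let $1<q<p<2$. Each of the hypotheses $(\mathrm C_q)$ and $H\in\Sc^q$ provides an admissible sequence with $c_k=O(k^{-1/q})$. The sets $D_m$ and the estimates \eqref{E:Dm} are available in every dimension. By Lemmas \ref{L:level} and \ref{L:halving}, for $1<r<p$ the set $\Gamma\cap(D_{m+1}\setminus D_m)$ splits into disjoint blocks, up to a null set. Their sizes have $\ell^r$-norm $O(2^{m(1-1/q)})$ and $\ell^2$-norm $O(2^{m(1/2-1/q)})$.

Define $\theta$ by $1/p=(1-\theta)/r+\theta/2$. By H\"older's inequality, the $\ell^p$-norm of these sizes is $O(2^{m(1-\theta/2-1/q)})$. As $r\to1$, we have $1-\theta/2\to1/p<1/q$, so these norms are summable in $m$ if $r$ is close to $1$. This proves $(\mathrm C_p)$. The blocks partition $\Gamma$, so \eqref{E:disjoint} also gives $H\in\Sc^p$.

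Next let $2<q<p$ and $H\in\Sc^q$. For finite measures, take $\alpha,\beta,M'$ from the proof of Theorem \ref{T:lower}, and let $Z$ be the indicator of $\Gamma\cap D(\alpha,\beta)$. Fix $1<r<q'=q/(q-1)$. Lemmas \ref{L:level} and \ref{L:halving}, together with \eqref{E:disjoint}, give $\|Z\|_{\Sc^r}\le CM'/\lambda$. Also $\|Z\|^2_{\Sc^2}=M'$. If $1/q'=(1-\theta)/r+\theta/2$, then
\[
M'\le\|H\|_{\Sc^q}\|Z\|_{\Sc^{q'}}\le C\|H\|_{\Sc^q}(M'/\lambda)^{1-\theta}(M')^{\theta/2}.
\]
Hence $M(\lambda)\le C\|H\|_{\Sc^q}^{2/\theta}\lambda^{2-2/\theta}$, and this bound passes to general measures by exhaustion. As $r\to1$, we have $2/\theta\to q<p$. Since $A\le\|H\|$, condition $(\mathrm C_p)$ follows.

Conversely, let $2<q<p$ and assume $(\mathrm C_q)$. Since $|B_t|^q\le\int_\Gamma A^{q-2}d\pi$ for every $t$, the set $E_j$ is empty for large $j$. By \eqref{E:weaksparse}, the sets $E_j$ partition $\Gamma$ up to a null set. Moreover, $N_j=O(2^{-jq})$.

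Put $\lambda=2^j$, and let $\alpha,\beta\ge0$ have norm one. Lemma \ref{L:level} and \eqref{E:weaksparse} give
\[
\int_{E_j}\alpha(x)\beta(y)\,d\pi\le\int_0^\infty\min\bigl(\lambda^2N_j,\,C\lambda^{2-r}s^{-r}\bigr)\,ds\le C\lambda N_j^{1-1/r}.
\]
This bounds the operator norm of $\chi_{E_j}$, and therefore
\[
\|\chi_{E_j}\|_{\Sc^p}^p\le\|\chi_{E_j}\|^{p-2}\pi(E_j)\le C2^{jp}N_j^{1+(p-2)(1-1/r)}.
\]
For $r$ close to $1$, the last quantity decays geometrically as $j\to-\infty$. Thus $H=\sum_j\chi_{E_j}\in\Sc^p$.

\smallskip
(2) Take the measures of Lemma \ref{L:example}, adding constant coordinates if $n>4$, and put $R=2^{mq/2}N$. Since $\|H\|_{\Sc^2}^2=2^mN$ and $H$ has rank $p_mN$, H\"older's inequality gives
\[
\|H\|_{\Sc^q}^q\ge p_m^{1-q/2}R\quad(q>2),\qquad\|H\|_{\Sc^q}^q\le p_m^{1-q/2}R\quad(q<2).
\]
For $q>2$, we have $\int_\Gamma A^{q-2}d\pi\le R$. For $1<q<2$, let the blocks $B_i$ cover $\Gamma$. By \eqref{E:weaksparse} with $r=q$ and $\lambda=2^{m/2}$,
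\[
2^mN\le\sum_i\pi(\Gamma\cap B_i)\le C2^{m(1-q/2)}\sum_i|B_i|^q,
\]
so $\sum_i|B_i|^q\ge R/C$.

Let $J$ denote the integral of $A^{q-2}$ if $q>2$, and the infimum of the covering sums if $q<2$. We have shown that, as $m\to\infty$, the ratio $\|H\|_{\Sc^q}^q/J$ tends to $\infty$ if $q>2$ and to $0$ if $q<2$. Multiplying $\omega$ by a constant does not change this ratio. So for each $j\ge1$ there is an example in which the smaller of the two quantities is $2^{-j}$ and the larger is at least $j$.

By a translation and a dilation, place the $j$th example in the cube $(j,-j,0,\dots,0)+(0,1)^n$, and add all the measures. Points of different cubes are incomparable. Hence $H$ is the direct sum of the examples, $A$ is unchanged on each of them, and a cover of $\Gamma$ covers each of them. These measures have the required properties.
\end{proof}

\section{Conclusion}
Since the measures are arbitrary, the theorems also apply to operators that are not usually written in rectangular form. For instance, if $\sigma$ lives on the line $y_1+y_2=0$, then $H$ integrates a function of one variable over an arbitrary weighted family of intervals. This is a Hardy--Steklov operator whose limits need not be monotone.

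Two questions are not answered here. The first is the range $0<q\le1$, where \eqref{E:Matsaev} is false and the covering condition is not sufficient even on the line. The second is an exact criterion for $n\ge4$. Theorem \ref{T:main4} determines the infimum of the exponents $q>1$ for which $H\in\Sc^q$, but it does not decide membership at that exponent. In Lemma \ref{L:example}, the Schatten norms are given by moments of a critical branching process, and an exact criterion would have to detect them.

\end{document}
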